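\documentclass[10pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\rms}[1]{\lVert #1\rVert_{\mathrm{rms}}}

\begin{document}
\title{CertifiedGroverScore: A Self-Testing Figure of Merit for Quantum Backend Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Grover-based figures of merit such as GRADE and GroverFigureOfMerit condense the behavior of a quantum backend into one number, but they come with no guarantee about the backend itself. A high value can coexist with missing gates or a dead qubit, and a miscalibrated device can outscore an ideal one.

We introduce CertifiedGroverScore. It runs at most half as many Grover iterations, draws fresh targets for every shot, and divides the success probability by its exact quantum maximum. We prove that this number is a robust self-test. Preparation, diffusion, readout and memory are arbitrary, and the oracle may be faulty. We assume only that the targets enter through calls that act trivially on unmarked addresses.

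The contributions are: (1) an exact identity that writes the score deficit of any backend as a sum of squared errors; (2) a proof that a score $1-\varepsilon$ with $M$ targets bounds weighted mean state and gate infidelities by $O(M\varepsilon)$, with explicit constants independent of the number of qubits, and examples showing that the dependence on $\varepsilon$, $M$ and depth is optimal; and (3) a proof, for every $M$, that Grover's algorithm is the unique optimal search algorithm below the first success peak, as Zalka suggested for $M=1$. We also show that the original score supports a square-root guarantee and no better. All results are analytic.
\keywords{quantum benchmarking \and Grover's algorithm \and self-testing \and rigidity \and backend characterization}
\end{abstract}

\section{Introduction}
Application-level benchmarks rank backends by running an algorithm and scoring its output (Lubinski et al., 2023). Restucha, Lammers, and Fernández (2026) built on the GRADE score (Manor et al., 2025) to obtain GroverFigureOfMerit, a provider-independent Figure of Merit (FoM) based on Grover's search (Grover, 1996). Their simulations show that several noise models lower the score. A developer who selects a backend needs the converse: a high score should rule out a bad backend.

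This work proves the converse for a modified score. A single success probability, measured with a shorter circuit, bounds the errors of the intermediate states, the diffusion gates and the oracle calls.

\subsection{Observed Scores vs.\ Certified Performance}
Rigorous certificates of states and gates are available, but each asks for something that an algorithmic score does not provide.

\textbf{Trusted probes:} Direct fidelity estimation (Flammia \& Liu, 2011) relies on calibrated preparations and measurements.

\textbf{Known dimension:} Quantum system quizzing (Nöller et al., 2024) removes that trust, but assumes a known Hilbert space dimension and context-independent gates.

\textbf{Separated parties:} Device-independent tests of circuits (Barizien et al., 2026) need entangled probes and Bell tests in a network.

We use a different resource, the optimality of Grover's algorithm. Since no backend can beat it, a backend that nearly matches it has little freedom left. The resulting FoM is:
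\begin{itemize}
\item \textbf{Sound:} The guarantee covers coherent, time-dependent and non-Markovian errors, under the oracle assumption of Section~\ref{sec:model}.
\item \textbf{Size-independent:} Neither the constants nor the number of shots grow with the search space or the backend's memory.
\item \textbf{Linear:} The certified infidelity is proportional to the score deficit.
\end{itemize}

\subsection{Contributions}
The main result is the certificate of Theorem~\ref{thm:main}, which Proposition~\ref{prop:tight} shows to be optimal up to a constant factor. It rests on the identity of Proposition~\ref{prop:id}. The same argument classifies the optimal search algorithms (Theorem~\ref{thm:unique}) and gives a guarantee for the original score (Corollary~\ref{cor:orig}).

\subsection{Related Work}
Amplitude amplification has been used to score hardware (Manor et al., 2025; Olivier \& Nowak, 2026) and to demonstrate better-than-classical search (Pokharel \& Lidar, 2024). For ideal gates, Zhou et al.\ (2025) express the average success probability through the overlap of the initial state with the uniform superposition. Here no gate is assumed ideal.

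The two closest works are the following. Zalka (1999) proved that Grover's success probability is maximal for one target, and remarked without proof that the algorithm appears to be essentially the only optimal one. We prove this remark and a robust version of it. Barizien et al.\ (2026) self-test the Grover circuit with Bell tests. They need no oracle assumption, but they focus on exact statistics and leave robustness aside. We need no Bell test and obtain explicit error bounds of optimal order. To our knowledge, no such bounds were known for any Grover score.

The comparison with a run that has no targets comes from Bennett et al.\ (1997), and its geometric form from Zalka (1999) and Dohotaru and Høyer (2009). Our proof also runs the circuit forward and backward, as mirror benchmarks do (Proctor et al., 2022), although only in the analysis. We claim no novelty for the upper bound on the success probability itself.

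\section{Blind-Spot Analysis Across Grover Scores}
\label{sec:blind}
Let $T$ be a set of $M$ targets among $N>M$ addresses, and let $\theta=\arcsin\sqrt{M/N}$. GroverFigureOfMerit runs $R_0=\lfloor\frac{\pi}{4}\sqrt{N/M}\rfloor$ iterations and reports
\begin{equation}
S_0=\max\{0,\;P_T-\lambda\sigma_T-\mu(1-P_T)\}.
\end{equation}
Here $P_T$ is the probability of reading a target, $\sigma_T$ is the standard deviation of the individual target probabilities, and $\lambda,\mu\ge0$ are typically equal to $1$. Three effects limit what $S_0$ can certify.
\begin{enumerate}
\item \textbf{Second-Order Response:} Replace the first $2k$ diffusion steps by the identity. The oracle calls cancel in pairs, leaving $R_0-2k$ ideal iterations. With $\gamma=2k/R_0\le1/2$ and $\lambda=\mu=1$, the score tends to $\cos\pi\gamma$ as $N/M\to\infty$. A backend that omits a tenth of its diffusion steps still scores about $0.95$.
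\item \textbf{Dilution by Many Targets:} A backend that never populates half of the addresses loses only $O(1/M)$ of success probability on average (Proposition~\ref{prop:tight}). The uniformity penalty does not expose it, because $\sigma_T\le1/\sqrt M$ always holds.
\item \textbf{Overshoot:} For $N=8$ and $M=1$, the ideal circuit has $P_T=121/128$. Detuning both reflection phases from $\pi$ raises this to $1$ (Long, 2001). The ideal backend therefore does not maximize the score.
\end{enumerate}
The first and third effects disappear if the search stops halfway, where the success curve is steepest. The second is intrinsic, and we determine its size.

\section{The Backend Model as a Certification Platform}
\label{sec:model}
Let $Q=\mathbb C^N$ be the address register and $\Pi_T$ the projector onto the addresses in $T$. Write $\ket{+}$ for the uniform superposition, and set
\[
O_T=I-2\Pi_T,\qquad D=2\ket{+}\!\bra{+}-I,\qquad \ket{G_t^T}=(DO_T)^t\ket{+}.
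\]
A backend has two kinds of components.
\begin{itemize}
\item \textbf{Untrusted operations:} These are a memory $A$ of any finite dimension, an initial state on $QA$, and channels $\Lambda_1,\dots,\Lambda_R$ on $QA$. They are arbitrary but independent of $T$.
\item \textbf{Local calls:} Call $t\in\{0,\dots,R-1\}$ is a unitary $C_t^T$ on $QAE'_t$. The ancilla $E'_t$ starts in a fixed pure state and is discarded after the call. We require only
\begin{equation}
C_t^T(I-\Pi_T)=I-\Pi_T. \label{eq:local}
\end{equation}
\end{itemize}
A shot applies call $0$, $\Lambda_1$, call $1$, \dots, call $R-1$, $\Lambda_R$, and then reads $Q$. Readout errors are part of $\Lambda_R$. We write $\rho_t^T$ for the state after $\Lambda_t$, with $\rho_0^T$ the initial state.

The model includes all target-independent noise before and after the calls, arbitrary phase errors and dephasing on the targets, and calls that are skipped at random (Regev \& Schiff, 2008). Some restriction like \eqref{eq:local} is unavoidable, since a backend that can read $T$ from the circuit can simply print a target.

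\textbf{Frames:} A unitary $V=\sum_x\ket{x}\!\bra{x}\otimes V_x$ on $QA$ commutes with every $O_T$. Applying it before an ideal call and undoing it afterwards cannot be detected, so fidelities must be measured up to such unitaries. A \emph{frame} at step $t$ is a unitary $V_t$ of this form together with a memory state $\tau_t$, both independent of $T$. If the backend has no memory, a frame is just a choice of phases for the basis states.

\textbf{Fidelities:} Throughout, $\E$ averages over a uniformly random $T$ of size $M$. The state fidelity is
\begin{equation}
F_t=\E\,\bra{G_t^T}\tr_A(V_t^\dagger\rho_t^TV_t)\ket{G_t^T}.
\end{equation}
In the chosen frames, step $t$ acts on $Q$ as the channel
\[
\hat\Lambda_t(X)=\tr_A\big[V_t^\dagger\,\Lambda_t\big(V_{t-1}(X\otimes\tau_{t-1})V_{t-1}^\dagger\big)\,V_t\big].
\]
The gate fidelity $\Phi_t$ is the entanglement fidelity (Schumacher, 1996) of $\hat\Lambda_t$ with $D$ on the input $\rho_*=\frac12(\ket{+}\!\bra{+}+I/N)$. That is, both operations are applied to half of a purification of $\rho_*$, and the outputs are compared. By convexity in the input, the usual process infidelity is at most $2(1-\Phi_t)$. Process fidelity alone would be too weak, because it barely separates $D$ from the identity. In contrast, every diagonal unitary has $\Phi_t\le1/N^2$, since the diagonal entries of $\rho_*D$ equal $1/N^2$.

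\textbf{Purified runs:} Purify the initial state to a vector $\psi_0$ using an environment $E_0$, and dilate $\Lambda_t$ to a unitary $U_t$ on $QAE_t$. All ancillas are present from the start. The systems discarded up to step $t$ form $\Env_t=E_0E'_0E_1\cdots E'_{t-1}E_t$, and no later operation touches them. The actual run and the \emph{idle run} are
\begin{equation}
\psi_{t+1}^T=U_{t+1}C_t^T\psi_t^T,\qquad \psi_{t+1}=U_{t+1}\psi_t,\qquad \psi_0^T=\psi_0. \label{eq:runs}
\end{equation}
For vectors depending on $T$, let $\rms{a}=(\E\|a^T\|^2)^{1/2}$. The error of call $t$ is
\begin{equation}
\kappa_t=\frac{\rms{(C_t^T-O_T)\psi_t}^2}{4\sin^2\theta}. \label{eq:kappa}
\end{equation}
It is $0$ for an ideal call and $p$ for a call skipped with probability $p$.

\section{CertifiedGroverScore: Design and Definition}
\subsection{Motivation and Design}
Put $\varphi_j=(2j+1)\theta$, $L=2R+1$ and $\Theta=L\theta$. An ideal backend succeeds with probability $P_*=\sin^2\Theta$. Near $\Theta=\pi/2$, a loss of rotation angle changes this probability only to second order. Near $\Theta=\pi/4$ the change is of first order, so we operate there.

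\subsection{Circuit Construction}
Each shot has four stages.
\begin{enumerate}
\item Selection: draw a fresh, uniformly random $T$ of size $M$.
\item Initialization: prepare $\ket{+}$.
\item Iteration: apply $DO_T$ a total of $R=\lfloor\frac{\pi}{8\theta}-\frac12\rfloor$ times, compiling the calls separately from the other operations.
\item Readout: record whether the measured address lies in $T$.
\end{enumerate}
For $N\ge15M$ this gives $1\le R\le R_0/2$ and $3\pi/20<\Theta\le\pi/4$. With one target and $N=16,32,64,128$, the circuit has $1,1,2,3$ iterations instead of $3,4,6,8$.

\subsection{Score Calculation and Parameterization}
The score and its certificate use the following quantities.
\begin{itemize}
\item Success probability, score and deficit:
\begin{equation}
P=\E\|\Pi_T\psi_R^T\|^2,\qquad S=P/P_*,\qquad \varepsilon=1-S.
\end{equation}
\item Step weights, which sum to $1$:
\begin{equation}
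\omega_t=\frac{6(R-t)^2}{R(R+1)L},\qquad 0\le t<R.
\end{equation}
\item Error scale:
\begin{equation}
u=\frac{m\,\varepsilon}{\Theta\tan\Theta},\qquad m=\begin{cases}1,&M=1,\\5M,&M\ge2.\end{cases}
\end{equation}
\end{itemize}
There are no penalty parameters. The recommended setting is $M=1$.

\section{Guarantees and Results}
\begin{theorem}[Certificate]\label{thm:main}
Let $R\ge1$ and $\Theta\le\pi/4$. Every backend has $S\le1$, and there are frames in which
\begin{equation}
\sum_{t=0}^{R-1}\omega_t(1-F_t)\le36u,\qquad
\sum_{t=1}^{R-1}\omega_t(1-\Phi_t)\le260u. \label{eq:main}
\end{equation}
Moreover, $\frac1R\sum_{t=0}^{R-1}\kappa_t\le2\varepsilon$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $R\ge1$ and $\Theta<\pi/2$. A backend has $P=P_*$ if and only if there are isometries $J_0,\dots,J_R$ of the form $\ket{x}\mapsto\ket{x}\otimes(\text{unit vector})$ such that
\[
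\psi_0=J_0\ket{+},\qquad U_{t+1}J_t=J_{t+1}D,\qquad C_t^T\psi_t=O_T\psi_t
\]
for all $0\le t<R$ and all $T$. In that case there are frames with $F_t=1$ for $0\le t<R$ and $\Phi_t=1$ for $1\le t<R$.
\end{theorem}

With ideal calls, Theorem~\ref{thm:unique} classifies the optimal $R$-query search algorithms. The proofs first locate the deficit along the circuit, then construct the frames, and finally add up the errors. Until Section~\ref{sec:proofs} we assume only $\Theta<\pi/2$.

\subsection{Exact Accounting of the Score Deficit}
Let $s_j=\sin2j\theta$ and $c_j=\cos2j\theta$, so that $s_j>0$ for $1\le j\le L$. Define
\begin{equation}
\Gamma_\varphi=\frac{\cos\varphi}{\cos\theta}(I-\Pi_T)+\frac{\sin\varphi}{\sin\theta}\Pi_T
=\frac{\cos\varphi}{\cos\theta}I+\frac{\sin(\varphi-\theta)}{\sin\theta\cos\theta}\Pi_T. \label{eq:gamma}
\end{equation}
Direct substitution gives
\begin{equation}
\Gamma_{\varphi_j}\ket{+}=\ket{G_j^T},\qquad s_1\Gamma_{\varphi_j}=s_{j+1}I-s_jO_T,\qquad O_T\Gamma_\varphi=\Gamma_{-\varphi}. \label{eq:gammaprops}
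\end{equation}

We continue the circuit by its mirror image, dropping the superscript on the calls. Set $C_R=O_T$ and $U_L=I$, and for $0\le t<R$ set $C_{2R-t}=C_t^\dagger$ and $U_{2R-t}=U_{t+1}^\dagger$. Extend \eqref{eq:runs} up to index $L$ and \eqref{eq:kappa} up to index $2R$. With $W_t=U_RC_{R-1}\cdots U_{t+1}C_t$, cancelling adjacent inverses gives
\begin{gather}
\psi_{2R-t}=\psi_t,\qquad \psi^T_{2R-t}=C_tW_t^\dagger O_TW_t\,\psi_t^T\qquad(0\le t<R), \label{eq:mirror}\\
\psi_L=\psi_0,\qquad \psi_L^T=W_0^\dagger O_TW_0\,\psi_0. \label{eq:end}
\end{gather}
By \eqref{eq:local}, $C_j$ commutes with $O_T$. Hence $C_j-O_T$ is normal, so replacing $C_j$ by $C_j^\dagger$ does not change $\kappa_j$. In particular $\kappa_{2R-t}=\kappa_t$.

For $0\le j\le2R$, define
\[
\chi_j^T=\frac{s_{j+1}\psi_j-s_jC_j^\dagger\psi_j}{s_1},\qquad e_j=\rms{\psi_j^T-\chi_j^T},\qquad
\ell_j=\frac{\kappa_j}{\cos^2\theta}+\frac{e_j^2}{s_js_{j+1}}.
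\]
For $j=0$ we have $e_0=0$, and the last term is omitted.

\begin{proposition}\label{prop:id}
Every backend satisfies
\begin{equation}
P_*-P=\frac{\sin2\theta\,\sin2\Theta}{4}\sum_{j=0}^{2R}\ell_j. \label{eq:id}
\end{equation}
\end{proposition}
\begin{proof}
Condition \eqref{eq:local} gives
\[
\re\langle\psi_j,C_j\psi_j\rangle=1-2\|\Pi_T\psi_j\|^2+\tfrac12\|(C_j-O_T)\psi_j\|^2 .
\]
Since $\E\Pi_T=\sin^2\theta\,I$ and $\psi_j$ is independent of $T$, the mean of this expression is $c_1+2\kappa_j\sin^2\theta$. Using $s_j^2+s_{j+1}^2-2c_1s_js_{j+1}=s_1^2$, we obtain
\[
\rms{\chi_j^T}^2=1-s_js_{j+1}\kappa_j/\cos^2\theta .
\]
Let $p_j=\E\re\langle\psi_j^T,\psi_j\rangle$. By \eqref{eq:runs}, $p_{j+1}=\E\re\langle\psi_j^T,C_j^\dagger\psi_j\rangle$. Expanding $e_j^2$ and using $s_{j+1}c_j-s_jc_{j+1}=s_1$, we find for $j\ge1$
\[
s_js_{j+1}\ell_j=2-\frac{2(s_{j+1}p_j-s_jp_{j+1})}{s_1}
=\frac{2}{s_1}\big[s_j(p_{j+1}-c_{j+1})-s_{j+1}(p_j-c_j)\big].
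\]
Put $d_0=0$ and $d_j=(p_j-c_j)/s_j$. Then
\begin{equation}
d_{j+1}-d_j=s_1\ell_j/2. \label{eq:rec}
\end{equation}
This also holds for $j=0$, because $p_1-c_1=2\kappa_0\sin^2\theta$. By \eqref{eq:end}, $p_L=1-2P$, while $c_L=1-2P_*$. Thus $d_L=2(P_*-P)/\sin2\Theta$, and summing \eqref{eq:rec} proves the claim. \qed
\end{proof}

The terms $\ell_j$ control the distance $\delta_j=\rms{\psi_j^T-\Gamma_{\varphi_j}\psi_j}$. By \eqref{eq:gammaprops},
\begin{align*}
\chi_j^T&=\Gamma_{\varphi_j}\psi_j-(s_j/s_1)(C_j^\dagger-O_T)\psi_j,\\
C_j\chi_j^T&=\Gamma_{-\varphi_j}\psi_j+(s_{j+1}/s_1)(C_j-O_T)\psi_j .
\end{align*}
The triangle and Cauchy--Schwarz inequalities therefore give
\begin{align}
\delta_j&\le e_j+\frac{s_j\sqrt{\kappa_j}}{\cos\theta}\le\sqrt{s_j(s_j+s_{j+1})\ell_j}, \label{eq:delta}\\
\rms{C_j\psi_j^T-\Gamma_{-\varphi_j}\psi_j}&\le e_j+\frac{s_{j+1}\sqrt{\kappa_j}}{\cos\theta}\le\sqrt{s_{j+1}(s_j+s_{j+1})\ell_j}. \label{eq:after}
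\end{align}

\subsection{Construction of the Frames}
So far the actual run is tied to the idle run, which could still be non-uniform or entangled with the environment. We now exclude both possibilities.

For positive semidefinite $X,Y$, let $f(X,Y)=\|\sqrt X\sqrt Y\|_1$ and let the Bures distance be given by $\B(X,Y)^2=\tr X+\tr Y-2f(X,Y)$. We use two standard facts, which extend from states to such operators by homogeneity of $f$.
\begin{itemize}
\item[(B1)] If $a,b\in\mathcal H\otimes\Env$ have marginals $X,Y$ on $\Env$, then $\B(X,Y)$ is the minimum of $\|(W\otimes I)a-b\|$ over unitaries $W$ on $\mathcal H$ (Uhlmann, 1976).
\item[(B2)] $\B(X,Y)^2$ is the maximum of $\sum_k(\sqrt{X_{kk}}-\sqrt{Y_{kk}})^2$ over orthonormal bases (Fuchs \& Caves, 1995).
\end{itemize}
For $0\le t\le R$, write $\psi_t=N^{-1/2}\sum_x\ket{x}\otimes w_x$ with $w_x\in A\Env_t$, suppressing the untouched ancillas. Define the linear map $K_t\ket{x}=\ket{x}\otimes w_x$. Then
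\begin{equation}
K_t\ket{+}=\psi_t,\qquad K_t\ket{G_t^T}=\Gamma_{\varphi_t}\psi_t. \label{eq:K}
\end{equation}
Now fix $t<R$. Let $Y_x$ be the marginal of $w_x$ on $\Env_t$. Let $Y=\E_xY_x$, with $x$ uniform, and $Y_T=\frac1M\sum_{x\in T}Y_x$. Note that $\tr Y=1$.

\begin{lemma}\label{lem:env}
Let $\varphi=\varphi_t$, $\varphi'=\varphi_{2R-t}=2\Theta-\varphi$, and
\[
h_t=\min\{\cos\varphi-|\cos\varphi'|,\ \sin\varphi'-\sin\varphi\}.
\]
Then $h_t>0$ and $\E\,\B(Y_T,Y)^2\le\cos^2\theta\,(\delta_t+\delta_{2R-t})^2/h_t^2$.
\end{lemma}
\begin{proof}
Positivity follows from $0<\varphi<\varphi'<\pi-\varphi$. Fix $T$, and let $X$ be the marginal of $(I-\Pi_T)\psi_t/\cos\theta$ on $\Env_t$. The marginal of $\Gamma_\alpha\psi_t$ is $X_\alpha=\cos^2\!\alpha\,X+\sin^2\!\alpha\,Y_T$, and $X_\theta=Y$. The unitary in \eqref{eq:mirror} does not act on $\Env_t$, so (B1) gives
\begin{equation}
\B(X_\varphi,X_{\varphi'})\le\|\psi_t^T-\Gamma_\varphi\psi_t\|+\|\psi_{2R-t}^T-\Gamma_{\varphi'}\psi_t\|. \label{eq:bures}
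\end{equation}
For $a,b\ge0$, not both zero, put $r_\alpha=(a^2\cos^2\alpha+b^2\sin^2\alpha)^{1/2}$. Since $r_\alpha\le a|\cos\alpha|+b|\sin\alpha|$,
\[
|r_\varphi-r_{\varphi'}|=\frac{(\sin^2\varphi'-\sin^2\varphi)\,|a^2-b^2|}{r_\varphi+r_{\varphi'}}\ge h_t|a-b| .
\]
The triangle inequality in the plane also gives $|r_\theta-b|\le\cos\theta\,|a-b|$. Apply both inequalities with $a^2=X_{kk}$ and $b^2=(Y_T)_{kk}$, in a basis that is optimal in (B2) for $Y$ and $Y_T$. This yields $h_t\B(Y,Y_T)\le\cos\theta\,\B(X_\varphi,X_{\varphi'})$. Taking the root mean square of \eqref{eq:bures} finishes the proof. \qed
\end{proof}

For $M=1$ this already controls single addresses. For larger $M$ we use a quadratic form familiar from the quantum Fisher information (Braunstein \& Caves, 1994). Let $\varrho=(N-M)/(N-1)\ge\cos^2\theta$.

\begin{lemma}\label{lem:sets}
For $M\ge2$, $\E_x\B(Y_x,Y)^2\le(4M/\varrho^2)\,\E\,\B(Y_T,Y)^2$.
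\end{lemma}
\begin{proof}
For $p,q\ge0$, the quantity $(p-q)^2/(p+q)$ lies between $(\sqrt p-\sqrt q)^2$ and twice that value (with $0/0=0$). For any Hermitian $H$, applying (B2) in an eigenbasis of $H$ and maximizing over its eigenvalues gives
\begin{equation}
2\tr H(Y_T-Y)-\tr H^2(Y_T+Y)\le2\B(Y_T,Y)^2. \label{eq:var}
\end{equation}
For each $x$, take a basis that is optimal for $Y_x$ and $Y$, with diagonal entries $p_k$ and $q_k$. Let $H_x$ be diagonal in it, with entries $(p_k-q_k)/(p_k+q_k)$. Then
\[
\Delta:=\E_x\tr H_x(Y_x-Y)=\E_x\tr H_x^2(Y_x+Y)\ge\E_x\B(Y_x,Y)^2 .
\]
Put $\bar H=\E_xH_x$, $Z_x=H_x-\bar H$, $Z_T=\sum_{x\in T}Z_x$ and $\Sigma=\E_xZ_x^2=\E_xH_x^2-\bar H^2$.

A sum of $k$ matrices sampled without replacement from $n$ Hermitian matrices has $k(n-k)/(n-1)$ times the population variance. Hence $\E Z_T^2\preceq M\Sigma$. Given $x\in T$, the other $M-1$ terms come from a population of mean $-Z_x/(N-1)$ and variance at most $N\Sigma/(N-1)$. Therefore
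\[
\E[Z_T\mid x\in T]=\varrho Z_x,\qquad \E[Z_T^2\mid x\in T]\preceq Z_x^2+M\Sigma\preceq2H_x^2+2\bar H^2+M\Sigma .
\]
It follows that $\E\tr Z_T(Y_T-Y)=\varrho\Delta$ and
\[
\E\tr Z_T^2(Y_T+Y)\le2\E_x\tr H_x^2Y_x+2\tr\bar H^2Y+2M\tr\Sigma Y\le2M\Delta .
\]
Averaging \eqref{eq:var} with $H=\varrho Z_T/(2M)$ gives $\varrho^2\Delta/(2M)\le2\E\,\B(Y_T,Y)^2$. \qed
\end{proof}

\begin{lemma}\label{lem:frame}
There are a unit vector $z_t\in A\Env_t$ and unitaries $V_{t,y}$ on $A$ such that
\[
\nu_t^2:=\E_y\|w_y-V_{t,y}z_t\|^2\le2\,\E_x\B(Y_x,Y)^2 .
\]
\end{lemma}
\begin{proof}
Let $\Omega=\E_xf(Y_x,Y)=1-\frac12\E_x\B(Y_x,Y)^2$. By polar decomposition, choose $a_x$ equal to a unitary times $\sqrt{Y_x}$, with $\tr a_x^\dagger\sqrt Y=f(Y_x,Y)$. Since $\re\tr a_x^\dagger a_y\le f(Y_x,Y_y)$, Cauchy--Schwarz for the Frobenius norm gives
\[
\E_{x,y}f(Y_x,Y_y)\ge\|\E_xa_x\|_F^2\ge\Omega^2 .
\]
As $\E_x\|w_x\|\le1$, some $w_x\ne0$ satisfies $\E_yf(Y_x,Y_y)\ge\Omega^2\|w_x\|$. Take $z_t=w_x/\|w_x\|$, and choose each $V_{t,y}$ optimally by (B1). Then $\nu_t^2\le2-2\Omega^2\le4(1-\Omega)$. \qed
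\end{proof}

Our frame is $V_t=\sum_y\ket{y}\!\bra{y}\otimes V_{t,y}$, with $\tau_t$ the marginal of $z_t$ on $A$. Let $J_t\ket{y}=\ket{y}\otimes V_{t,y}z_t$. The operator $(K_t-J_t)^\dagger(K_t-J_t)$ is diagonal, so for every state $\rho$ on $Q$ with uniform diagonal,
\begin{equation}
\|(K_t-J_t)\sqrt\rho\|_F=\nu_t. \label{eq:flat}
\end{equation}

\subsection{Proof of the Main Theorems}
\label{sec:proofs}
We first convert distances into fidelities. Unit vectors satisfy $1-|\langle a,b\rangle|^2\le\|a-b\|^2$, and a partial trace cannot decrease fidelity. The state $\E\ket{G_t^T}\!\bra{G_t^T}$ has uniform diagonal. By \eqref{eq:K} and \eqref{eq:flat},
\begin{equation}
\sqrt{1-F_t}\le\rms{\psi_t^T-J_t\ket{G_t^T}}\le\delta_t+\nu_t. \label{eq:F}
\end{equation}

For $1\le t\le R$, let $\Xi_t=U_tK_{t-1}-K_tD$ and $g_t^2=\|\Xi_t\|_F^2/N$. Note that $\Xi_t\ket{+}=0$. Let $\ket{T}$ be the uniform superposition on $T$. Then $K_t\ket{T}=\Pi_T\psi_t/\sin\theta$ and $D\ket{T}=2\sin\theta\ket{+}-\ket{T}$. The second form of \eqref{eq:gamma}, together with $\cos\varphi_t-\cos\varphi_{t-1}=-2s_t\sin\theta$, gives
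\[
\Gamma_{\varphi_t}\psi_t-U_t\Gamma_{-\varphi_{t-1}}\psi_{t-1}=\frac{s_t}{\cos\theta}\,\Xi_t\ket{T}.
\]
Since $\E\ket{T}\!\bra{T}=\varrho I/N+(1-\varrho)\ket{+}\!\bra{+}$, the right side has root mean square $s_t\sqrt\varrho\,g_t/\cos\theta\ge s_tg_t$. Inserting $\psi_t^T=U_tC_{t-1}\psi_{t-1}^T$ on the left gives
\begin{equation}
s_tg_t\le\delta_t+\rms{C_{t-1}\psi_{t-1}^T-\Gamma_{-\varphi_{t-1}}\psi_{t-1}}. \label{eq:g}
\end{equation}
The state $\rho_*$ has uniform diagonal and commutes with $D$. Applying \eqref{eq:flat} twice, we get for $1\le t<R$
\begin{equation}
\sqrt{1-\Phi_t}\le\|(U_tJ_{t-1}-J_tD)\sqrt{\rho_*}\|_F\le\nu_{t-1}+\nu_t+g_t/\sqrt2. \label{eq:Phi}
\end{equation}
The first inequality holds because the middle term is the distance between purifications of the two outputs that define $\Phi_t$.

\medskip\noindent\textit{Proof of Theorem~\ref{thm:unique}.}
If $P=P_*$, every $\ell_j$ vanishes by \eqref{eq:id}. Thus $\kappa_t=0$, and $\delta_j=g_t=0$ by \eqref{eq:delta}, \eqref{eq:after} and \eqref{eq:g}. Lemmas~\ref{lem:env}--\ref{lem:frame} give $\nu_t=0$, so $K_t=J_t$ for $t<R$. Finally, $J_R:=K_R=U_RJ_{R-1}D$ is an isometry of the required form. The fidelities equal $1$ by \eqref{eq:F} and \eqref{eq:Phi}.

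Conversely, the stated relations give $\psi_t=J_t\ket{+}$ and $C_t^T\Pi_T\psi_t=-\Pi_T\psi_t$. Induction then yields $\psi_t^T=J_t\ket{G_t^T}$, so $P=P_*$. \qed

\medskip\noindent\textit{Proof of Theorem~\ref{thm:main}.}
The bound $S\le1$ follows from \eqref{eq:id}. Now $\theta\le\pi/12$, so $\varrho\ge\cos^2\theta>0.933$ and $4/\varrho^2<5$. Also $L^2\le\frac92R(R+1)$, and $\varphi_j<\pi/2$ for $j\le2R$. Identity \eqref{eq:id} gives
\begin{equation}
\bar\ell:=\frac1L\sum_{j=0}^{2R}\ell_j=\frac{2\varepsilon\tan\Theta}{L\sin2\theta}\le\frac{\varepsilon\tan\Theta}{\Theta\cos^2\theta}. \label{eq:lbar}
\end{equation}

\emph{Calls.} Each $\kappa_t$ occurs twice in the sum. Hence $\frac1R\sum_{t<R}\kappa_t\le\frac32\varepsilon\tan\Theta/\Theta\le2\varepsilon$.

\emph{Frames.} Since $s_j+s_{j+1}=2\sin\varphi_j\cos\theta$ and $s_j\le\sin\varphi_j$, inequality \eqref{eq:delta} gives $\delta_j^2\le2\ell_j\sin^2\varphi_j$. Put $\zeta=\Theta-\varphi_t=2(R-t)\theta\le\Theta$. Then
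\[
\sin^2\varphi_t+\sin^2\varphi_{2R-t}=1-\cos2\Theta\cos2\zeta\le\sin^22\Theta,
\]
so $(\delta_t+\delta_{2R-t})^2\le2\sin^2(2\Theta)\,(\ell_t+\ell_{2R-t})$. By concavity of the sine,
\[
h_t=2\sin\Theta\sin\zeta\ge\frac{4(R-t)\sin^2\Theta}{L},\qquad\text{so}\qquad\frac{\omega_t}{h_t^2}\le\frac{27}{16L\sin^4\Theta}.
\]
Lemmas~\ref{lem:env}--\ref{lem:frame} give $\nu_t^2\le2m\cos^2\theta\,(\delta_t+\delta_{2R-t})^2/h_t^2$. With \eqref{eq:lbar}, we conclude
\begin{equation}
\sum_{t<R}\omega_t\nu_t^2\le27\,m\cot^2\Theta\,\cos^2\theta\;\bar\ell\le27u. \label{eq:nu}
\end{equation}

\emph{States.} From $(R-t)(2t+1)\le L^2/8$ we get $\omega_t\sin^2\varphi_t\le27\Theta^2/(64L)$. Also $\bar\ell\le u/0.933$, because $\tan\Theta\le1$. Hence
\[
\sum_{t<R}\omega_t\delta_t^2\le\tfrac{27}{32}\Theta^2\bar\ell\le0.56u .
\]
By \eqref{eq:F}, \eqref{eq:nu} and Minkowski's inequality, the first sum in \eqref{eq:main} is at most $(\sqrt{27}+\sqrt{0.56})^2u<36u$ when $u>0$, and vanishes when $u=0$.

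\emph{Gates.} For $1\le t<R$ we have $s_{t-1}\le s_t$ and $s_{t+1}\le2s_t$. Thus \eqref{eq:delta}, \eqref{eq:after} and \eqref{eq:g} give
\[
g_t^2\le\big(\sqrt{3\ell_t}+\sqrt{2\ell_{t-1}}\big)^2\le5(\ell_t+\ell_{t-1}).
\]
As $\omega_t\le6/L$, we get $\frac12\sum_{t=1}^{R-1}\omega_tg_t^2\le30\bar\ell\le32.2u$. The weights decrease, so \eqref{eq:nu} also bounds $\sum_{t=1}^{R-1}\omega_t\nu_{t-1}^2$. By \eqref{eq:Phi}, the second sum in \eqref{eq:main} is at most $(2\sqrt{27}+\sqrt{32.2})^2u\le260u$. \qed

\medskip
If the calls are ideal, then $\delta_j^2=s_js_{j+1}\ell_j\le\ell_j\sin^2\varphi_j$, and the same proof replaces $36$ by $18$.

\subsection{Optimality of the Certificate}
\begin{proposition}\label{prop:tight}
Let $0<\eta<1$ with $\eta N$ an integer. For every $R$, there is a backend with ideal calls and no memory such that, in all frames,
\[
F_t\le1-\eta,\qquad\Phi_t\le1-\eta,\qquad P_*-P\le\frac{\eta\,\Theta^4}{3(1-\eta)M}.
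\]
\end{proposition}
\begin{proof}
Fix a set $I_0$ of $(1-\eta)N$ addresses, and start in the uniform superposition on $I_0$. Each $\Lambda_t$ measures whether the address lies in $I_0$. If so, it reflects about the initial state. Otherwise it prepares that state again. All outputs are supported on $I_0$, and frames do not change this. The ideal outputs have mean weight $1-\eta$ on $I_0$, which bounds both fidelities.

Let $q=|T\cap I_0|/|I_0|$. The backend succeeds with probability
\[
\Psi(q)=\sin^2(L\arcsin\sqrt q)=\tfrac12\big(1-\mathsf T_L(1-2q)\big),
\]
where $\mathsf T_L$ is the Chebyshev polynomial. On $[-1,1]$ we have $|\mathsf T_L''|\le\mathsf T_L''(1)\le L^4/3$, so $|\Psi''|\le2L^4/3$. The variable $q$ has mean $M/N$ and, by the hypergeometric formula, variance at most $M\eta/((1-\eta)N^2)$. Taylor's theorem and $L^4M/N^2\le\Theta^4/M$ give the result. \qed
\end{proof}

For $\Theta\le\pi/4$, the elementary inequality $\cos\Theta\le(\sin\Theta/\Theta)^3$ shows that this backend has infidelity at least
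\[
\eta\ge3(1-\eta)\,\frac{M\varepsilon}{\Theta\tan\Theta}.
\]
So the scale $u$ is optimal up to a constant factor, simultaneously in the deficit, the number of targets and the depth. For $M=1$, the best constant in the state bound lies between $3$ and $36$. Taking $\eta=1/2$ also shows that a fixed score tolerance excludes a dead qubit only if $R=\Omega(\sqrt N)$.

The weights cannot be made uniform. Take $M=1$, $N=2^n$ and $R$ as in the protocol. Let a backend run ideally up to step $R-k$, then measure its first qubit and diffuse only the others. Its success amplitude is
\[
\sin\varphi_{R-k}\cos2k\theta'+\sqrt{\tfrac{N-2}{2N-2}}\,\cos\varphi_{R-k}\sin2k\theta'=\sin\Theta+O(k^2\theta^2),
\]
where $\sin^2\theta'=2/N$. Hence $\varepsilon=O(k^2/R^2)$. For $R-k\le t<R$, its state is a mixture of states supported on one half of the addresses, and $G_t^T$ has weight at most $3/4$ on either half. The unweighted mean infidelity is therefore at least $k/(4R)=\Omega(\sqrt\varepsilon)$.

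\subsection{A Guarantee for the Original Score}
\begin{corollary}\label{cor:orig}
Let $\theta$ be below a sufficiently small absolute constant. Suppose that a backend with $R_0$ calls has $\E S_0=1-\varepsilon_0$, with $S_0$ computed from the exact output probabilities. Then for some $r$ with $\pi/8\le\varphi_r\le\pi/4$, its first $r$ steps satisfy \eqref{eq:main} with $R=r$ and $u=O(M(\sqrt{\varepsilon_0}+\theta))$.
\end{corollary}
\begin{proof}
Put $\beta=\sqrt{\varepsilon_0}+\theta$. Since $S_0\le P_T$, we have $P\ge1-\varepsilon_0$. Splitting $p_{R_0}$ into its marked and unmarked parts gives $p_{R_0}\le\sin\theta+\sqrt{\varepsilon_0}$. As $2R_0\theta=\pi/2+O(\theta)$, it follows that $d_{R_0}=O(\beta)$.

Recursion \eqref{eq:rec} for $j<R_0$ does not involve the mirror and remains valid. Thus $d_j$ is nondecreasing, and $0\le d_j=O(\beta)$ for $j\le R_0$. Among the $\Omega(1/\theta)$ indices with $\pi/8\le\varphi_r\le\pi/4$, one has $d_{r+1}-d_r=O(\theta\beta)$. For this index,
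\begin{align*}
p_r-p_{r+1}&=c_r-c_{r+1}-(s_{r+1}-s_r)d_r-s_{r+1}(d_{r+1}-d_r)\\
&=2\sin\theta\,\big(\sin\varphi_r-O(\beta)\big).
\end{align*}
By \eqref{eq:local}, the vector $(I-C_r^\dagger)\psi_r$ lies in the marked subspace and has norm at most $2\|\Pi_T\psi_r\|$. Therefore
\[
p_r-p_{r+1}=\E\re\langle\psi_r^T,(I-C_r^\dagger)\psi_r\rangle\le2\sin\theta\,\rms{\Pi_T\psi_r^T}.
\]
So the backend stopped after $\Lambda_r$ has deficit $O(\beta)$, and Theorem~\ref{thm:main} applies to it. \qed
\end{proof}

The square root cannot be improved. The first example of Section~\ref{sec:blind} has $\varepsilon_0=O(\gamma^2+\theta^2)$, while its skipped steps have $\Phi_t\le1/N^2$ and total weight $\Omega(\gamma)$.

\subsection{Finite Shots and Drift}
Suppose that $n_s$ shots give the success frequency $\hat P$. The backend may change between shots, even in response to earlier ones. Conditioned on the past, each shot is still a backend of Section~\ref{sec:model}, because its target set is fresh. By Hoeffding's (1963) inequality for martingales, with probability at least $1-\alpha$ the mean conditional deficit is at most
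\begin{equation}
\hat\varepsilon=1-\frac{\hat P-\sqrt{\ln(1/\alpha)/(2n_s)}}{P_*}.
\end{equation}
The bounds of Theorem~\ref{thm:main} are linear in $\varepsilon$. They therefore hold with $\hat\varepsilon$ for the errors averaged over the shots, with frames chosen for each shot. At the depth of the protocol, resolving an infidelity $\eta$ takes $O(M^2\eta^{-2}\ln(1/\alpha))$ shots, whatever the number of qubits.

\section{Conclusion}
A Grover score can certify a backend as well as rank it. With fresh targets and half the usual depth, the score deficit bounds the errors of the states, diffusion gates and calls, at a rate that is optimal up to a constant. At zero deficit the argument identifies Grover's algorithm as the only optimal search. It also explains the original design: the full-depth score certifies only at a square-root rate, and using $M$ targets costs a factor of order $M$.

The guarantee has limits. The score does not verify assumption \eqref{eq:local}, and faults inside a decomposed oracle can violate it. If every call is within trace distance $\xi$ of a local call on all inputs, including entangled ones, then $P$ and each $F_t$ change by at most $R\xi$. The fidelity bounds then survive with $\varepsilon+R\xi/P_*$ in place of $\varepsilon$ and an extra $R\xi$ in the state bound, but $\xi$ must be known by other means. The constants are also conservative. For one target and $\Theta$ near $\pi/4$, the state bound is about $46\varepsilon$, so it is informative only for scores above roughly $0.98$. No simulation or hardware run is reported here.

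\section{Future Work}
Three directions remain open. The first is to find the sharp constant in Theorem~\ref{thm:main}, which would extend the certificate to noisier devices. The second is to design oracle compilations whose dominant faults respect \eqref{eq:local}, and then to run the score on physical processors through a runtime such as Qonscious. The third is to ask which other algorithms with exactly known optimal success probabilities yield self-testing figures of merit.

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Barizien, V., Branciard, C., Abbott, A. A., Bancal, J.-D., \& Sekatski, P. (2026). Self-testing quantum supermaps. arXiv:2606.25124.
\item Bennett, C. H., Bernstein, E., Brassard, G., \& Vazirani, U. (1997). Strengths and weaknesses of quantum computing. \emph{SIAM Journal on Computing, 26}(5), 1510--1523.
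\item Braunstein, S. L., \& Caves, C. M. (1994). Statistical distance and the geometry of quantum states. \emph{Physical Review Letters, 72}, 3439--3443.
\item Dohotaru, C., \& Høyer, P. (2009). Exact quantum lower bound for Grover's problem. \emph{Quantum Information and Computation, 9}, 533--540.
\item Flammia, S. T., \& Liu, Y.-K. (2011). Direct fidelity estimation from few Pauli measurements. \emph{Physical Review Letters, 106}, 230501.
\item Fuchs, C. A., \& Caves, C. M. (1995). Mathematical techniques for quantum communication theory. \emph{Open Systems \& Information Dynamics, 3}, 345--356.
\item Grover, L. K. (1996). A fast quantum mechanical algorithm for database search. \emph{Proceedings of STOC '96}, 212--219.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association, 58}, 13--30.
\item Long, G. L. (2001). Grover algorithm with zero theoretical failure rate. \emph{Physical Review A, 64}, 022307.
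\item Lubinski, T., et al.\ (2023). Application-oriented performance benchmarks for quantum computing. \emph{IEEE Transactions on Quantum Engineering, 4}, 1--32.
\item Manor, S., Kumar, M., Behera, P., Khalid, A., \& Zeng, O. (2025). GRADE: Grover-based benchmarking toolkit for assessing quantum hardware. arXiv:2504.19387.
\item Nöller, J., Miklin, N., Kliesch, M., \& Gachechiladze, M. (2024). Sound certification of memory-bounded quantum computers. arXiv:2411.04215.
\item Olivier, N., \& Nowak, M. (2026). Quantum WalkScore: Benchmarking quantum computers on the graph nodefinding problem. arXiv:2609.19931.
\item Pokharel, B., \& Lidar, D. A. (2024). Better-than-classical Grover search via quantum error detection and suppression. \emph{npj Quantum Information, 10}, 23.
\item Proctor, T., Rudinger, K., Young, K., Nielsen, E., \& Blume-Kohout, R. (2022). Measuring the capabilities of quantum computers. \emph{Nature Physics, 18}, 75--79.
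\item Regev, O., \& Schiff, L. (2008). Impossibility of a quantum speed-up with a faulty oracle. \emph{Proceedings of ICALP 2008}, 773--781.
\item Restucha, T., Lammers, M. G., \& Fernández, A. (2026). GroverFigureOfMerit: An agnostic figure of merit for quantum backend characterization in the NISQ era. arXiv:2607.08636.
\item Schumacher, B. (1996). Sending entanglement through noisy quantum channels. \emph{Physical Review A, 54}, 2614--2628.
\item Uhlmann, A. (1976). The ``transition probability'' in the state space of a $*$-algebra. \emph{Reports on Mathematical Physics, 9}, 273--279.
\item Zalka, C. (1999). Grover's quantum searching algorithm is optimal. \emph{Physical Review A, 60}, 2746--2751.
\item Zhou, S.-Q., Jin, H., Liang, J.-M., Fei, S.-M., Xiao, Y., \& Ma, Z. (2025). Coherence fraction in Grover search algorithm. arXiv:2511.06835.
\end{list}
\endgroup
\end{document}
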